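\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\newtheorem{fact}[defi]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Mct}{\mathcal{M}^{ct}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Gb}{\overline{\mathbf{G}}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\WH}{W_0H_c}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\val}{\operatorname{val}}

\title{From curves of compact type to the Grothendieck--Teichm\"uller Lie algebra}
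\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the weight zero compactly supported cohomology of the moduli space $\Mct_{g,n}$ of curves of compact type in degree $2g$, the lowest degree in which it can be non-zero. For all $g\geq 2$ and $n\geq 0$ it is isomorphic to the weight $g$ part of the universal enveloping algebra of the Grothendieck--Teichm\"uller Lie algebra. We give a basis in terms of graphs and show that every class is pulled back from the moduli space of abelian varieties. Finally we prove that the weight zero cohomology of $\Mct_g$ in degree $2g+k$ grows at least exponentially with $g$ for every fixed $k\geq 0$ other than $2$.
\end{abstract}

\maketitle

\section{Introduction}

Graph complexes have become one of the main sources of information on the unstable cohomology of moduli spaces. M.~Chan, S.~Galatius and S.~Payne \cite{CGP1} identified the weight zero compactly supported cohomology $\WH^\bullet(\M_g)$ of the moduli space of smooth curves with the cohomology of M.~Kontsevich's graph complex. By a theorem of T.~Willwacher \cite{W1} it vanishes below degree $2g$, and in degree $2g$ it is the weight $g$ part of the Grothendieck--Teichm\"uller Lie algebra $\grt$. For the moduli spaces $\A_g$ of principally polarized abelian varieties the corresponding groups form a Hopf algebra \cite{BCGP}, which contains a free Lie algebra with one generator in each odd genus $g\geq 3$ \cite{BPP}.

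The Torelli map $\M_g\to\A_g$ is not proper, so it does not compare the two pictures directly. One has to pass through the space $\Mct_g$ of curves of compact type, that is, of stable curves whose dual graph is a tree:
\begin{equation}\label{eq:zigzag}
\WH^\bullet(\M_g)\longrightarrow \WH^\bullet(\Mct_g)\stackrel{\tau^*}{\longleftarrow}\WH^\bullet(\A_g).
\end{equation}
The problem of making this comparison was raised in \cite[\S 1.5]{BCGP}, and the difficulty lies in the middle term.

The closest earlier work is that of A.~Bradford \cite{Bra}. She showed that the middle term is computed by a complex of bridgeless graphs and that it vanishes below degree $2g$. In degree $2g$ she found two families of classes. One is dual to the polynomial algebra on the odd wheel graphs. The other is a free Lie algebra, which is reached from both ends of \eqref{eq:zigzag}. These are lower bounds, and they leave open both the size of the group and the image of $\tau^*$.

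Our first main result (Theorem \ref{thm:main}) determines this group. For all $g\geq2$ and $n\geq 0$ there is an isomorphism of vector spaces
\[
\WH^{2g}(\Mct_{g,n})\cong U(\grt)_g ,
\]
where the right hand side is the weight $g$ part of the universal enveloping algebra. A basis of the dual space is obtained by gluing graph cycles at a common vertex. The proof does not use the structure of $\grt$. Combined with the Deligne--Drinfeld conjecture, now a theorem \cite{Bro,OAI,W2}, it gives
\[
1+\sum_{g\geq 2}\dim \WH^{2g}(\Mct_{g,n})\,t^g=\frac{1-t^2}{1-t^2-t^3}.
\]
We deduce that $\tau^*$ is surjective in degree $2g$ and that it identifies $\bigoplus_g\WH^{2g}(\Mct_g;\R)$ with the positive genus part of the algebra generated by the canonical classes of \cite{BCGP} (see \S\ref{sec:torelli}).

The second main result concerns the higher degrees. For $\M_g$, exponential growth of $H_c^{2g+k}$ has been established for many individual values of $k$ by S.~Payne and T.~Willwacher, using classes of positive weight \cite{PW}. For curves of compact type weight zero is enough. We prove in Theorem \ref{thm:growth} that $\dim\WH^{2g+k}(\Mct_g)$ grows at least exponentially with $g$ for every $k\geq 0$ with $k\neq 2$. This includes $k=1$, where the weight zero cohomology of $\M_g$ is expected to vanish. We do not decide the case $k=2$, and we make no claim about positive weights.

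Several ingredients are adapted from earlier work. The filtration by the number of bridges is standard \cite{CGHV}; it underlies Willwacher's description of the graph complex by trees of bridgeless graphs, recalled in \cite{Bra}. Gluing at a vertex extends Bradford's pinched wheels to arbitrary cycles. The product of cochains in \S\ref{sec:cocycles} is dual to a coproduct of Connes--Kreimer type, of the kind used in \cite{BCGP,PaW}. The cycles of \S\ref{sec:higher} are modelled on the Hochschild--Kostant--Rosenberg antisymmetrization.

Cohomology has rational coefficients unless we say otherwise.

\section{Reminder on graph complexes}

All graphs are finite and connected. The \emph{genus} of a graph is its first Betti number. A \emph{loop} is an edge whose endpoints coincide, and a \emph{bridge} is an edge whose removal disconnects the graph. A vertex $v$ is a \emph{cut vertex} if the edges can be divided into two non-empty sets having only the vertex $v$ in common. A \emph{block} is a graph with at least two edges, no loops and no cut vertex.

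An \emph{orientation} of a graph $\Gamma$ with edge set $E$ is a non-zero element $o\in\wedge^{|E|}\Q^E$. In all the spaces below, the pair $(\Gamma,o)$ is linear in $o$ and isomorphic pairs are identified. Its degree is $|E|$. A graph with an automorphism inducing an odd permutation of the edges is thus zero. This applies to every graph with parallel edges. Contracting an edge $e$ which is not a loop gives the oriented graph $(\Gamma/e,\iota_eo)$, where $\iota_e$ is the interior product.

\begin{defi}
Let $2g-2+n>0$. The complex $\G_{g,n}$ is spanned by the oriented graphs of genus $g$ without loops, with $n$ labelled legs, and with all vertices of valency at least $3$. Legs count towards the valency but are not edges. The differential is
\[
d(\Gamma,o)=\sum_{e\in E}(\Gamma/e,\iota_eo).
\]
We denote by $\B_{g,n}\subset\G_{g,n}$ the subcomplex spanned by the graphs without bridges. We omit $n$ when $n=0$, and we denote by $\Gb_g$ the quotient of $\G_g$ by the subcomplex spanned by the graphs with a cut vertex. The direct sums over $g\geq 2$ are written $\G$, $\B$ and $\Gb$.
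\end{defi}

Up to a shift of degrees, the dual of $\G_g$ is the genus $g$ part of the even Kontsevich graph complex. We write $\grt^{(g)}$ for the weight $g$ part of $\grt$, and we recall the following results.

\begin{fact}[{\cite[Theorem 1.1]{W1}}]\label{f:grt}
One has $H_j(\G_g)=0$ for $j<2g$, and $H_{2g}(\G_g)$ is dual to $\grt^{(g)}$.
\end{fact}

\begin{fact}[{\cite{CGHV}, \cite[Appendix F]{W1}}]\label{f:cut}
The projection $\G_g\to\Gb_g$ is a quasi-isomorphism.
\end{fact}

\begin{fact}\label{f:DD}
The Lie algebra $\grt$ contains a free Lie algebra with one generator in each odd weight at least $3$ \cite{Bro}, and it is equal to this subalgebra \cite{OAI,W2}.
\end{fact}

\begin{fact}[{\cite{BW}, see also \cite{CGP1}}]\label{f:six}
One has $H_{15}(\G_6)\neq0$.
\end{fact}

\section{Weight zero cohomology of moduli spaces}

The functor $W_0$ is exact on mixed Hodge structures, and compactly supported cohomology has non-negative weights. Hence $\WH^\bullet$ has a long exact sequence for a closed substack and its complement, and it satisfies the K\"unneth formula.

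\begin{fact}[\cite{Ha}]\label{f:harer}
For $h\geq 1$ and $n\geq 1$ one has $H_c^j(\M_{h,n})=0$ if $j<2h-2+n$. For $h\geq2$ and any rational local system $\mathbb{V}$ one has $H^j_c(\M_h;\mathbb{V})=0$ if $j<2h-1$.
\end{fact}

This is the Poincar\'e dual form of J.~Harer's computation of the virtual cohomological dimension.

\begin{fact}\label{f:bottom}
Let $h\geq 2$ and $n\in\{0,1\}$. Then $\WH^j(\M_{h,n})=0$ for $j<2h$, and $\WH^{2h}(\M_{h,n})\cong\grt^{(h)}$.
\end{fact}

For $n=0$ this is Fact \ref{f:grt} together with \cite{CGP1}. For $n=1$ the group $\WH^\bullet(\M_{h,1})$ is the cohomology of the complex of graphs with one leg \cite{CGP2}. That complex is quasi-isomorphic to the weight $h$ part of the Harrison complex of the Drinfeld--Kohno Lie algebras, with arity $r$ corresponding to degree $2h+r-3$ \cite[Proposition 9.5 and Theorem 10.1]{Tu}. The Harrison complex starts in arity $3$, where its cocycles form $\grt^{(h)}$ \cite[\S 6.2]{W1}. The same argument is written out for the other parity in \cite[\S 3]{NW}.

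\begin{fact}[{\cite[Theorem 1.1]{Bra}}]\label{f:model}
For $2g-2+n>0$ the space $\WH^j(\Mct_{g,n})$ is dual to $H_j(\B_{g,n})$.
\end{fact}

For $g\geq2$ the forgetful maps $\M_{g,1}\to\M_g$ and $\Mct_{g,n}\to\Mct_g$ are projective and surjective morphisms of smooth stacks. The projection formula, applied to a power of a relatively ample class, shows that \emph{the pullback along each of them is injective on $H_c^\bullet$}. We use this several times.

\begin{lemma}\label{l:two}
If $h\geq1$ and $n\geq 2$, then $\WH^j(\M_{h,n})=0$ for all $j\leq 2h$.
\end{lemma}

\begin{proof}
By Fact \ref{f:harer} only the case $n=2$, $j=2h$ needs a proof. The spaces $\M_{1,1}$ and $\M_{1,2}$ have the rational cohomology of a point, so their groups $\WH^\bullet$ vanish. Assume $h\geq2$.

Let $C=\M_{h,1}$ and $C^2=C\times_{\M_h}C$, with projections $p_1,p_2:C^2\to C$. The compactly supported Leray spectral sequences of the smooth projective maps $C\to\M_h$ and $C^2\to\M_h$ degenerate. By Fact \ref{f:harer}, only $H^0$ and $H^1$ of the fibres contribute in total degree $2h$. In these two degrees the cohomology of the square of a curve is spanned by the pullbacks from its factors. Therefore
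\[
p_1^*+p_2^*:H_c^{2h}(C)\oplus H_c^{2h}(C)\longrightarrow H_c^{2h}(C^2)
\]
is surjective, and so is its weight zero part.

The injective map $\WH^{2h}(\M_h)\to\WH^{2h}(C)$ is an isomorphism, since both sides have the same dimension by Fact \ref{f:bottom}. It follows that every class in $\WH^{2h}(C^2)$ is pulled back from $\M_h$. Such a class is determined by its restriction to the diagonal $C\subset C^2$. The complement of the diagonal is $\M_{h,2}$, so we have an exact sequence
\[
\WH^{2h-1}(C)\longrightarrow\WH^{2h}(\M_{h,2})\longrightarrow\WH^{2h}(C^2)\longrightarrow\WH^{2h}(C)
\]
whose last map is injective. Its first term vanishes by Fact \ref{f:bottom}, and the claim follows.
\end{proof}

\section{An upper bound from the boundary strata}

Put
\[
u_g:=\dim U(\grt)_g=\dim\Sym(\grt)_g,
\]
where the equality is the Poincar\'e--Birkhoff--Witt theorem. For $n=0$ the vanishing statement in the next lemma is contained in \cite{Bra}.

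\begin{lemma}\label{l:upper}
Let $g\geq1$ and $2g-2+n>0$. Then $\WH^j(\Mct_{g,n})=0$ for $j<2g$, and $\dim\WH^{2g}(\Mct_{g,n})\leq u_g$.
\end{lemma}

\begin{proof}
The \emph{reduced tree} of a curve of compact type is obtained from its dual tree by contracting all the edges between vertices of genus $0$. It has two types of vertices, those of positive genus and those of genus $0$, and no two vertices of the second type are adjacent. We write $g_v$ for the genus of a vertex and $n_v$ for its valency, legs included. Let $X_T\subset\Mct_{g,n}$ be the locus of curves with reduced tree $T$.

Let $a$ be the number of components of positive genus of a curve, and let $b$ be the total number of special points on them. Under specialization $a$ cannot decrease. If $a$ stays the same, then $b$ cannot increase, and if $b$ also stays the same, then the reduced tree does not change. Thus the pair $(a,-b)$, ordered lexicographically, defines a finite filtration of $\Mct_{g,n}$ by closed substacks whose successive differences are disjoint unions of loci $X_T$. Consequently
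\begin{equation}\label{eq:strata}
\dim\WH^j(\Mct_{g,n})\leq\sum_T\dim\WH^j(X_T).
\end{equation}

The gluing map identifies the rational cohomology of $X_T$ with that of the quotient of
\[
\prod_{g_v>0}\M_{g_v,n_v}\times\prod_{g_v=0}\Mb_{0,n_v}
\]
by $\Aut(T)$. The spaces $\Mb_{0,n_v}$ are smooth, projective and connected, so their weight zero cohomology is $\Q$ in degree $0$. We obtain
\[
\WH^\bullet(X_T)=\Big(\bigotimes_{g_v>0}\WH^\bullet(\M_{g_v,n_v})\Big)^{\Aut(T)}.
\]
By Fact \ref{f:bottom}, Lemma \ref{l:two} and the vanishing of $\WH^\bullet(\M_{1,1})$, the factor of a vertex $v$ vanishes below degree $2g_v$. As $\sum g_v=g$, this proves the first statement.

If $n_v\geq2$, the factor of $v$ also vanishes in degree $2g_v$. So a tree contributes in degree $2g$ only if $n_v\leq1$ for all its vertices of positive genus. Such a tree has at most one vertex of genus $0$, because a path between two of them would pass through a vertex of positive genus. It is therefore determined by the multiset $\{h_1,\dots,h_m\}$ of its positive genera: it is a star with a centre of genus $0$ if $m+n\geq3$, and a single vertex or a single edge otherwise. Its automorphisms are the permutations of vertices of equal positive genus. If the genus $h$ occurs $m_h$ times, then Fact \ref{f:bottom} gives
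\[
\WH^{2g}(X_T)\cong\bigotimes_{h\geq1}\Sym^{m_h}\big(\grt^{(h)}\big).
\]
Here $\grt^{(1)}=0$, and the symmetric powers carry no signs because all degrees are even. Summing over the multisets in \eqref{eq:strata} gives $u_g$.
\end{proof}

We also need to know that graph cycles of degree $2g$ can be chosen without bridges. This is the combinatorial counterpart of the injectivity of $H_c^{2g}(\M_g)\to H_c^{2g}(\Mct_g)$ proved in \cite{Bra}.

\begin{lemma}\label{l:lift}
The map $H_{2g}(\B_g)\to H_{2g}(\G_g)$ is surjective.
\end{lemma}

\begin{proof}
The bridges of $\Gamma/e$ are the bridges of $\Gamma$ other than $e$. Filter $\G_g/\B_g$ by the number $b\geq1$ of bridges. Cutting all the bridges identifies the $b$-th graded piece with a direct sum, over stable trees $T$ with $b$ edges, of the $\Aut(T)$-coinvariants of
\[
\wedge^b\Q^{E(T)}\otimes\bigotimes_{v}\B_{g_v,n_v},
\]
where the first factor has degree $b$. By Fact \ref{f:model} and Lemma \ref{l:upper}, the homology of $\B_{g_v,n_v}$ lies in degrees at least $2g_v$; for $g_v=0$ this is trivial. Hence the homology of the graded piece lies in degrees at least $2g+b$. We conclude that $H_{2g}(\G_g/\B_g)=0$.
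\end{proof}

\section{Cocycles from blocks}\label{sec:cocycles}

Subgraphs and quotients of the graphs in $\B$ may have bivalent vertices and loops. In this section we therefore work with all bridgeless graphs without legs. For such an oriented graph we define $q(\Gamma,o)\in\Gb$ to be the class of $(\Gamma,o)$ if $\Gamma$ is a block with all valencies at least $3$, and to be zero otherwise.

\begin{lemma}\label{l:q}
For every bridgeless graph $\Gamma$ without loops one has
\[
\sum_{e}q(\Gamma/e,\iota_eo)=d\,q(\Gamma,o).
\]
\end{lemma}

\begin{proof}
If $\Gamma$ has no edges there is nothing to prove. If it has parallel edges, both sides vanish because of the odd automorphism. If it has a cut vertex, each of the two corresponding sets of edges has at least two elements, as there are no loops and no bridges. Then every $\Gamma/e$ has a cut vertex, and both sides vanish again.

We may now assume that $\Gamma$ is a block without parallel edges. If all valencies are at least $3$, the formula is the definition of $d$. Otherwise the right hand side is zero. The graph $\Gamma/e$ has a bivalent vertex unless $\Gamma$ has exactly one bivalent vertex and $e$ is one of the two edges $e',e''$ at that vertex. In this case $\Gamma/e'$ and $\Gamma/e''$ are isomorphic, by a map which sends $e''$ to $e'$ and fixes the other edges. Writing $o=e'\wedge e''\wedge o'$ we have $\iota_{e'}o=e''\wedge o'$ and $\iota_{e''}o=-e'\wedge o'$, so the two terms cancel.
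\end{proof}

\begin{defi}
A \emph{cochain} is a rational function $F(\Gamma,o)$ on oriented bridgeless graphs which is invariant under isomorphisms, linear in $o$, and zero on graphs with a loop. It is a \emph{cocycle} if
\[
(\delta F)(\Gamma,o):=\sum_{e\text{ not a loop}}F(\Gamma/e,\iota_eo)
\]
vanishes identically.
\end{defi}

A cocycle restricts to a cocycle on $\B$. Let $\varepsilon$ be the cochain which is $1$ on the graph with no edges and zero on all other graphs. It is a cocycle, since the edge of a bridgeless graph with one edge is a loop.

For a set $S$ of edges of $\Gamma$ we denote by $\Gamma_S$ the subgraph formed by these edges and their endpoints. Given a linear form $f$ on $\Gb$ which is homogeneous of even degree, and a cochain $F$, we put
\[
(f*F)(\Gamma,o):=\sum_{S:\ \Gamma_S\text{ is a block}}f\big(q(\Gamma_S,o_S)\big)\,F(\Gamma/S,o'),\qquad\text{where } o=o_S\wedge o'.
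\]
This is again a cochain. Indeed $\Gamma/S$ is bridgeless, and a loop of $\Gamma$ is a loop of every $\Gamma/S$ in the sum.

\begin{lemma}\label{l:star}
If $f\circ d=0$ and $F$ is a cocycle, then $f*F$ is a cocycle.
\end{lemma}

\begin{proof}
The value $\delta(f*F)(\Gamma,o)$ is a sum over the pairs $(e,S)$ such that $e$ is not a loop, $e\notin S$, and $(\Gamma/e)_S$ is a block. We distinguish two cases.

Suppose that at most one endpoint of $e$ lies in $\Gamma_S$. Then $(\Gamma/e)_S\cong\Gamma_S$. The pairs of this kind are exactly those for which $\Gamma_S$ is a block and $e$ is an edge of $\Gamma/S$ which is not a loop. Only sets $S$ of even cardinality contribute, and for them $\iota_eo=o_S\wedge\iota_eo'$. So these pairs add up to $(f*\delta F)(\Gamma,o)=0$.

Suppose that both endpoints of $e$ lie in $\Gamma_S$, and put $T=S\cup\{e\}$. Then $\Gamma_T/e=(\Gamma/e)_S$ is a block, and we claim that $\Gamma_T$ is a block too. It is connected and has no loops. If it had a cut vertex, the corresponding set of edges containing $e$ would contain another edge, because both endpoints of $e$ meet $S$. The cut vertex would then survive in $\Gamma_T/e$, which proves the claim. Conversely, if $\Gamma_T$ is a block and $e\in T$, both endpoints of $e$ meet $T\setminus\{e\}$. Since $q$ vanishes on graphs which are not blocks, the pairs of the second kind add up to
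\[
\sum_{T:\ \Gamma_T\text{ is a block}}f\Big(\sum_{e\in T}q(\Gamma_T/e,\iota_eo_T)\Big)F(\Gamma/T,o'),\qquad\text{where }o=o_T\wedge o'.
\]
This is zero by Lemma \ref{l:q}.
\end{proof}

\section{The enveloping algebra of $\grt$ from curves of compact type}

Let $\B^\bullet_h$ be the complex spanned by the graphs of $\B_h$ together with a chosen vertex, called the \emph{root}. Consider the map
\[
\rho:\B_h\longrightarrow\B^\bullet_h,\qquad \Gamma\longmapsto\sum_{v}\frac{\val(v)-2}{2h-2}\,(\Gamma,v).
\]
It commutes with $d$, because the quantity $\val(v)-2$ is additive when an edge is contracted. Its coefficients add up to $1$, so forgetting the root is a left inverse of $\rho$.

Given rooted graphs $\Gamma_1,\dots,\Gamma_r$, let $\Gamma_1\vee\dots\vee\Gamma_r$ be the graph obtained by identifying their roots, with the orientation $o_1\wedge\dots\wedge o_r$. This defines a morphism of complexes
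\[
\B^\bullet_{h_1}\otimes\dots\otimes\B^\bullet_{h_r}\longrightarrow\B_{h_1+\dots+h_r}.
\]

By Lemma \ref{l:lift} we can choose cycles $z_a\in\B_{h_a}$ of degree $2h_a$, indexed by a totally ordered set, whose classes form a basis of $\bigoplus_hH_{2h}(\G_h)$. For a non-empty sequence $\mathbf a=(a_1\leq\dots\leq a_r)$ we obtain a cycle
\[
z_{\mathbf a}:=\rho(z_{a_1})\vee\dots\vee\rho(z_{a_r})
\]
of genus $|\mathbf a|:=h_{a_1}+\dots+h_{a_r}$ and of degree $2|\mathbf a|$. We come to the first main result.

\begin{thm}\label{thm:main}
Let $g\geq2$.
\begin{enumerate}[label=\arabic*)]
\item The cycles $z_{\mathbf a}$ with $|\mathbf a|=g$ form a basis of $H_{2g}(\B_g)$.
\item For every $n\geq0$ the pullback $\WH^{2g}(\Mct_g)\to\WH^{2g}(\Mct_{g,n})$ is an isomorphism, and both spaces are isomorphic to $U(\grt)_g$.
\end{enumerate}
\end{thm}

\begin{proof}
By Fact \ref{f:grt} there are exactly $u_g$ sequences with $|\mathbf a|=g$. By Fact \ref{f:model} and Lemma \ref{l:upper} we have $\dim H_{2g}(\B_g)\leq u_g$. For the first statement it is therefore enough to show that the classes of the $z_{\mathbf a}$ are linearly independent.

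By Fact \ref{f:cut} there are linear forms $f_a$ on $\Gb$, supported in genus $h_a$ and degree $2h_a$, such that
\[
f_a\circ d=0\qquad\text{and}\qquad f_a(q(z_b))=\delta_{ab}.
\]
For $\mathbf a=(a_1\leq\dots\leq a_m)$ put
\[
F_{\mathbf a}:=f_{a_1}*\big(f_{a_2}*\cdots*(f_{a_m}*\varepsilon)\big).
\]
This is a cocycle by Lemma \ref{l:star}. Its value on a graph $\Gamma$ is a sum over the ordered partitions $S_1\sqcup\dots\sqcup S_m$ of the edges such that each $S_j$ forms a block in $\Gamma/(S_1\cup\dots\cup S_{j-1})$.

Take $\Gamma=\Gamma_1\vee\dots\vee\Gamma_r$, where each $\Gamma_i$ has a positive even number of edges. After any contraction of edges, the images of the different $\Gamma_i$ still meet only at the root. A block cannot contain edges from two of them, so each $S_j$ lies in a single $\Gamma_i$. If $r>m$ there is no such partition, and $F_{\mathbf a}(\Gamma)=0$. If $r=m$, the sets $S_j$ are the edge sets of the $\Gamma_i$ in some order, and
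\[
F_{\mathbf a}(\Gamma)=\sum_{\sigma\in\mathbb S_m}\prod_{j=1}^mf_{a_j}\big(q(\Gamma_{\sigma(j)})\big).
\]
This value does not depend on the roots.

It follows that $F_{\mathbf a}(z_{\mathbf b})=0$ if $\mathbf b$ is longer than $\mathbf a$. If the two sequences have the same length, then $F_{\mathbf a}(z_{\mathbf b})$ is zero for $\mathbf a\neq\mathbf b$ and a positive integer for $\mathbf a=\mathbf b$. When the sequences are ordered by length, the matrix $\big(F_{\mathbf a}(z_{\mathbf b})\big)$ is thus triangular with non-zero diagonal. This proves the first statement.

In particular $\dim\WH^{2g}(\Mct_g)=u_g$. The pullback to $\Mct_{g,n}$ is injective, and its target has dimension at most $u_g$ by Lemma \ref{l:upper}. The second statement follows.
\end{proof}

By Fact \ref{f:DD}, the algebra $U(\grt)$ is free associative on generators of weights $3,5,7,\dots$ Its Hilbert series is $1/(1-t^3-t^5-\cdots)$, which gives the following formula.

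\begin{cor}\label{cor:series}
For every $n\geq0$,
\[
1+\sum_{g\geq2}\dim\WH^{2g}(\Mct_{g,n})\,t^g=\frac{1-t^2}{1-t^2-t^3}.
\]
\end{cor}

\begin{ex}
The first dimensions are
\[
\begin{array}{c|ccccccccccccc}
g&2&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
u_g&0&1&0&1&1&1&2&2&3&4&5&7&9
\end{array}
\]
In genus $11$ a basis consists of two cycles coming from $H_{22}(\G_{11})$, one cycle glued from pieces of genera $3,3,5$, and one cycle glued from pieces of genera $3,8$.
\end{ex}

\section{The Torelli map}\label{sec:torelli}

Let $\tau:\Mct_g\to\A_g$ be the extended Torelli map. It is proper.

\begin{fact}\label{f:hopf}
The space $\mathcal H=\bigoplus_{g\geq0}\WH^\bullet(\A_g;\R)$ is a Hopf algebra, graded by genus and by degree, whose coproduct is the pullback along the maps $\A_g\times\A_h\to\A_{g+h}$. It contains primitive elements
\[
\omega^{4k+1}\in\WH^{4k+2}(\A_{2k+1};\R),\qquad k\geq1,
\]
called the canonical classes \cite{BCGP}. They freely generate a Lie subalgebra $\mathcal L\subset\mathcal H$ \cite{BPP}, and $\tau^*$ is injective on $\mathcal L$ \cite[\S 1.3.2]{Bra}.
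\end{fact}

\begin{thm}
For every $g\geq2$ the composition
\[
U(\mathcal L)_g\longrightarrow\WH^{2g}(\A_g;\R)\stackrel{\tau^*}{\longrightarrow}\WH^{2g}(\Mct_g;\R)
\]
is an isomorphism. In particular $\tau^*:\WH^{2g}(\A_g)\to\WH^{2g}(\Mct_g)$ is surjective.
\end{thm}

\begin{proof}
By Corollary \ref{cor:series} the source and the target have the same dimension, so it is enough to prove injectivity. Let $x\in U(\mathcal L)_g$ be non-zero, and let $m\geq1$ be its degree in the Poincar\'e--Birkhoff--Witt filtration. The reduced coproduct of $x$ with $m$ factors lies in $\mathcal L^{\otimes m}$. It is the symmetrization of the symbol of $x$ and hence is not zero. Choose a non-zero component
\[
y\in\mathcal L_{g_1}\otimes\dots\otimes\mathcal L_{g_m}.
\]
All the $g_i$ are at least $3$.

Consider the proper map
\[
\xi:\Mct_{g_1,1}\times\dots\times\Mct_{g_m,1}\longrightarrow\Mct_g
\]
which forgets the marked point if $m=1$, glues the two marked points if $m=2$, and attaches the $m$ curves to a fixed smooth $m$-pointed rational curve if $m\geq3$. Let $\pi_i:\Mct_{g_i,1}\to\Mct_{g_i}$ be the forgetful maps. The Jacobian of the glued curve is the product of the Jacobians of the pieces. So $\tau\circ\xi$ is the product of the maps $\tau\circ\pi_i$, followed by $\A_{g_1}\times\dots\times\A_{g_m}\to\A_g$. The description of the coproduct gives
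\[
\xi^*\tau^*(x)=(\pi_1^*\tau^*\otimes\dots\otimes\pi_m^*\tau^*)(y).
\]
Each $\pi_i^*\tau^*$ is injective on $\mathcal L_{g_i}$. Hence $\tau^*(x)\neq0$.
\end{proof}

\section{On the cohomology in higher degrees}\label{sec:higher}

The classes of Theorem \ref{thm:main} come from cycles glued at one vertex. We now attach the cycles to the different vertices of a polygon.

Fix $r\geq3$. For rooted graphs $x_1,\dots,x_r$ with orientations $o_1,\dots,o_r$ we define $P(x_1,\dots,x_r)\in\B$ as follows. Take a polygon with vertices $v_i$, $i\in\mathbb Z/r$, and with an edge $e_i$ from $v_{i-1}$ to $v_i$. Identify the root of $x_i$ with $v_i$, and use the orientation
\[
e_1\wedge o_1\wedge e_2\wedge o_2\wedge\dots\wedge e_r\wedge o_r.
\]
We extend $P$ multilinearly. For homogeneous chains $x_i$ of degrees $|x_i|$ we put
\[
N(x_1,\dots,x_r):=\sum_{\sigma\in\mathbb S_r}\kappa(\sigma)\,P(x_{\sigma(1)},\dots,x_{\sigma(r)}),
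\]
where $\kappa(\sigma)$ is the Koszul sign for symbols of degrees $|x_i|+1$.

\begin{lemma}\label{l:cycle}
If $x_1,\dots,x_r$ are cycles, then $N(x_1,\dots,x_r)$ is a cycle.
\end{lemma}

\begin{proof}
The contractions of edges inside the $x_i$ contribute zero. Let $2\leq i\leq r$, and consider a term with $x$ at $v_{i-1}$ and $x'$ at $v_i$, together with the term in which $x$ and $x'$ are exchanged. Contracting $e_i$ gives the same graph in both. Up to a common factor, the signs are
\[
(-1)^{|x|+1}\qquad\text{and}\qquad(-1)^{(|x|+1)(|x'|+1)}(-1)^{|x'|+1}(-1)^{|x||x'|}=(-1)^{|x|},
\]
so the two terms cancel. Finally, rotating the polygon permutes the terms of $N$ with their signs and turns $e_1$ into $e_2$. Hence the contractions of $e_1$ cancel as well.
\end{proof}

To detect these cycles we recall a standard property of a bridgeless graph $\Gamma$. Two edges are \emph{in series} if they belong to the same cycles of $\Gamma$. This is an equivalence relation. Removing a class $\Sigma$ with $r$ elements leaves $r$ connected bridgeless graphs, which we call the \emph{pieces} of $\Sigma$. Collapsing each piece to a point turns $\Gamma$ into a polygon with edge set $\Sigma$. Two edges of $\Gamma/e$ are in series if and only if they are in series in $\Gamma$.

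Let $s\Gb$ be the suspension of $\Gb$, with $|sx|=|x|+1$ and $d(sx)=-s\,dx$. Let $(\Gamma,o)\in\B$, let $\Sigma$ be a class with $r$ elements, and choose one of the two directions of the corresponding polygon. Each piece $\Gamma_i$ then has one incoming edge $e_i\in\Sigma$. We write $o=e_1\wedge o_1\wedge\dots\wedge e_r\wedge o_r$, with $o_i$ an orientation of $\Gamma_i$, and form the product
\[
sq(\Gamma_1,o_1)\cdots sq(\Gamma_r,o_r)\in\Sym^r(s\Gb)
\]
in the graded symmetric algebra. It does not depend on the numbering of the pieces. We define $\Psi_r(\Gamma,o)$ to be the sum of these products over all classes with $r$ elements and over both directions.

\begin{lemma}\label{l:psi}
The map $\Psi_r:\B\to\Sym^r(s\Gb)$ is a morphism of complexes. If $r$ is odd, then for homogeneous chains $y_1,\dots,y_r\in\B$ one has
\[
\Psi_r\big(N(\rho y_1,\dots,\rho y_r)\big)=2\,r!\;sq(y_1)\cdots sq(y_r).
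\]
\end{lemma}

\begin{proof}
The element $\Psi_r(d\Gamma)$ is a sum over the edges $e$ of $\Gamma$ and the classes $\Sigma$ of $\Gamma/e$ with $r$ elements. Either $\Sigma$ or $\Sigma\cup\{e\}$ is a class of $\Gamma$.

In the first case $e$ lies in a piece of $\Sigma$. By Lemma \ref{l:q}, applied to each piece, these terms add up to $d\Psi_r(\Gamma)$.

In the second case one piece of $\Sigma$ in $\Gamma/e$ consists of two pieces of $\Sigma\cup\{e\}$ glued at a vertex. Both contain an edge, since a piece without edges would be a bivalent vertex of $\Gamma$. So the glued piece has a cut vertex, and the term vanishes. This proves the first statement.

Now consider a graph $P(x_1,\dots,x_r)$. The edges of the polygon form a class with pieces $x_1,\dots,x_r$. Every other class lies inside some $x_i$. One of its pieces contains the polygon and all the other $x_j$, so this piece has a cut vertex and the class does not contribute.

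The direction used in the definition of $P$ contributes $sq(x_1)\cdots sq(x_r)$. In the opposite direction the incoming edge of $x_i$ is $e_{i+1}$. This permutes the $e_i$ cyclically in the orientation and gives the same product with the sign $(-1)^{r-1}$. For odd $r$ we obtain
\[
\Psi_r\big(P(x_1,\dots,x_r)\big)=2\,sq(x_1)\cdots sq(x_r).
\]
The result does not depend on the roots, and summing over $\mathbb S_r$ gives the second statement.
\end{proof}

Let $\beta=1.3247\ldots$ be the real root of $t^3=t+1$.

\begin{thm}\label{thm:growth}
One has
\[
\dim\WH^{2g+k}(\Mct_g)\geq
\begin{cases}
\dim\big(\wedge^{k+2}\grt\big)_{g-1}&\text{if $k\geq1$ is odd,}\\[3pt]
\dim\big(\wedge^{k-2}\grt\big)_{g-7}&\text{if $k\geq4$ is even.}
\end{cases}
\]
For every $k\geq0$ with $k\neq2$ there is a constant $c_k>0$ such that $\dim\WH^{2g+k}(\Mct_g)\geq c_k\beta^g/g$ for all sufficiently large $g$.
\end{thm}

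\begin{proof}
By Fact \ref{f:cut}, the homology of $\Sym^r(s\Gb)$ is $\Sym^r\big(sH_\bullet(\G)\big)$. The classes $s[z_a]$ are linearly independent and have odd degree.

Let $k$ be odd and put $r=k+2$. For $a_1<\dots<a_r$ the chain $N(\rho z_{a_1},\dots,\rho z_{a_r})$ is a cycle by Lemma \ref{l:cycle}. Its genus is $g=1+\sum h_{a_i}$ and its degree is $r+2\sum h_{a_i}=2g+k$. By Lemma \ref{l:psi}, the map $\Psi_r$ sends its class to a non-zero multiple of $s[z_{a_1}]\cdots s[z_{a_r}]$. These products are linearly independent. Together with Facts \ref{f:grt} and \ref{f:model}, this gives the first inequality.

For even $k$ we use a cycle $w\in\G_6$ of degree $15$ with non-zero homology class, which exists by Fact \ref{f:six}. We claim that $w\in\B_6$. A graph of genus $6$ with $15$ edges and all valencies at least $3$ is trivalent with $10$ vertices. Suppose that it has a bridge, and no loops or parallel edges. Removing all the bridges leaves at least two components adjacent to exactly one bridge. Each of these has one bivalent vertex, while its other vertices are trivalent, so it has at least $5$ vertices. Hence both have exactly $5$. In such a component let $v$ be the bivalent vertex and let $v',v''$ be its neighbours. Each of the two remaining vertices is joined to the other, to $v'$ and to $v''$. Exchanging $v'$ and $v''$ is then an automorphism of the whole graph which acts on the edges by three transpositions. So the graph is zero, and the claim follows.

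Let $k\geq4$ be even and put $r=k-1$. For $a_1<\dots<a_{r-1}$ the cycle $N(\rho w,\rho z_{a_1},\dots,\rho z_{a_{r-1}})$ has genus $g=7+\sum h_{a_i}$ and degree $r+15+2\sum h_{a_i}=2g+k$. The images of these cycles under $\Psi_r$ represent non-zero multiples of the linearly independent classes $s[w]\,s[z_{a_1}]\cdots s[z_{a_{r-1}}]$. This gives the second inequality.

In either exterior power, fix all the factors but one to be distinct homogeneous basis elements. For large $g$ this shows that the dimension is at least $\dim\grt^{(g-c)}$, where $c$ depends only on $k$. For $k=0$ the same holds with $c=0$ by Theorem \ref{thm:main}. By Witt's formula, the weight $g$ part of the free Lie algebra on generators of weights $3,5,7,\dots$ has dimension asymptotic to $\beta^g/g$. The last statement thus follows from the first half of Fact \ref{f:DD}.
\end{proof}

\begin{ex}
Choose among the $z_a$ one cycle in each of the genera $3$, $5$ and $7$, and attach them to the vertices of a triangle. The resulting class shows that $\WH^{33}(\Mct_{16})\neq0$.
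\end{ex}

\begin{rem}
Since the pullback to $\Mct_{g,n}$ is injective, the bounds of Theorem \ref{thm:growth} hold for any number of marked points.
\end{rem}

\begin{thebibliography}{CGHV}

\bibitem[Bra]{Bra} A.~Bradford, \emph{Low-weight compactly supported cohomology of $\mathcal M_{g,n}^{ct}$ and the extended Torelli morphism}, arXiv:2610.22809.

\bibitem[Bro]{Bro} F.~Brown, \emph{Mixed Tate motives over $\mathbb Z$}, Ann. of Math. 175 (2012), 949--976.

\bibitem[BCGP]{BCGP} F.~Brown, M.~Chan, S.~Galatius and S.~Payne, \emph{Hopf algebras in the cohomology of $\mathcal A_g$, $\mathrm{GL}_n(\mathbb Z)$, and $\mathrm{SL}_n(\mathbb Z)$}, arXiv:2405.11528.

\bibitem[BPP]{BPP} F.~Brown, E.~Panzer and J.-L.~Portner, \emph{The motivic Lie algebra embeds into the cohomology of the general linear group}, arXiv:2607.29671.

\bibitem[BW]{BW} S.~Brun and T.~Willwacher, \emph{Graph homology computations}, New York J. Math. 30 (2024).

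\bibitem[CGP1]{CGP1} M.~Chan, S.~Galatius and S.~Payne, \emph{Tropical curves, graph complexes, and top weight cohomology of $\mathcal M_g$}, J. Amer. Math. Soc. 34 (2021), 565--594.

\bibitem[CGP2]{CGP2} M.~Chan, S.~Galatius and S.~Payne, \emph{Topology of moduli spaces of tropical curves with marked points}, in: Facets of Algebraic Geometry, Vol.~I, Cambridge University Press, 2022.

\bibitem[CGHV]{CGHV} J.~Conant, F.~Gerlits and K.~Vogtmann, \emph{Cut vertices in commutative graphs}, Q. J. Math. 56 (2005), 321--336.

\bibitem[Ha]{Ha} J.~Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986), 157--176.

\bibitem[NW]{NW} F.~Naef and T.~Willwacher, \emph{An odd version of the Grothendieck--Teichm\"uller Lie algebra and the odd Deligne--Drinfeld conjecture}, arXiv:2610.41766.

\bibitem[OAI]{OAI} OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint, 2026, github.com/openai/math.

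\bibitem[PaW]{PaW} P.~Patzt and T.~Willwacher, \emph{The graph complex and the homology of the general linear groups revisited}, arXiv:2610.12263.

\bibitem[PW]{PW} S.~Payne and T.~Willwacher, \emph{Weight 11 compactly supported cohomology of moduli spaces of curves}, Int. Math. Res. Not. (2024).

\bibitem[Tu]{Tu} V.~Turchin, \emph{Hodge-type decomposition in the homology of long knots}, J. Topol. 3 (2010), 487--534.

\bibitem[W1]{W1} T.~Willwacher, \emph{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015), 671--760.

\bibitem[W2]{W2} T.~Willwacher, \emph{The Deligne--Drinfeld conjecture after OpenAI}, arXiv:2610.15592.

\end{thebibliography}

\end{document}
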